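\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ip}[1]{\langle #1\rangle}

\title[Subconvexity by averaging over a compact group]{Subconvexity for
Rankin--Selberg and triple product L-functions by averaging over a compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}

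\begin{document}

\begin{abstract}
We give a short proof of the bound of Hu, Michel and Nelson for Rankin--Selberg
and triple product L-functions with joint ramification and conductor dropping,
with an explicit exponent. Averaging the test vectors over a maximal compact
subgroup reduces the global estimate to the decay of matrix coefficients. The one
local integral that remains is determined by the local functional equation, in
the same way for all types of representations.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $F$ and write $\A$ for its adeles. The convexity bound for the
central value of an L-function of analytic conductor $C$ is $O(C^{1/4+\eps})$,
and the subconvexity problem asks for a smaller exponent.

For Rankin--Selberg and triple product L-functions of $\GL_2$ with one varying
factor, such bounds were proved in \cite{KMV,HM,Ve,MV,Hu}, among other works.
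When several factors ramify at the same place, the conductor of their product can
be unusually small, and the problem is harder. Hu, Michel and Nelson \cite{HMN}
obtained a saving in the level aspect throughout this conductor dropping range,
apart from the extreme case related to quantum unique ergodicity. Ye \cite{Ye}
has since carried their method over to archimedean principal series, and hybrid
bounds have also been obtained by spectral reciprocity \cite{Mi,HY}.

Our purpose is to give a simpler proof of the main theorem of \cite{HMN}. Its
Rankin--Selberg case reads as follows.

\begin{theo}\label{thm:RS}
For cuspidal automorphic representations $\pi_1,\pi_2$ of $\PGL_2(\A)$ with
bounded archimedean conductors,
\[
L(\pi_1\times\pi_2,1/2)\ll C(\pi_1\times\pi_2)^{1/4+\eps}
\left(\frac{C(\pi_1\times\pi_2)}{C(\pi_2\times\tilde\pi_2)}\right)^{-1/64}.
\]
\end{theo}

\subsection{Main result and strategy of proof}
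Following \cite{HMN}, put $Q=\prod_vQ_v$ and $P=\prod_vP_v$, where
\[
Q_v=C_v(\pi_1\times\pi_2\times\pi_3),\qquad
P_v=\frac{Q_v^{1/2}}{\max_{i=2,3}C_v(\pi_i\times\tilde\pi_i)}.
\]

\begin{theo}\label{thm:main}
Let $\pi_1,\pi_2,\pi_3$ be automorphic representations of $\PGL_2(\A)$, with
$\pi_1,\pi_2$ cuspidal and $\pi_3$ either cuspidal or of the form
$\chi\boxplus\chi^{-1}$ for a unitary Hecke character $\chi$. Assume that there
is no finite place at which both $\pi_2$ and $\pi_3$ ramify. Then for every
$\eps>0$,
\[
L(\pi_1\times\pi_2\times\pi_3,1/2)\ll Q^{1/4+\eps}P^{-1/32}.
\]
The implied constant depends only on $\eps$, on $F$ and on an upper bound for the
archimedean conductors $C_\infty(\pi_i)$.
\end{theo}

This is \cite[Theorem 1.3]{HMN}, where the exponent of $P$ is not specified.
Theorem \ref{thm:RS} is the case $\pi_3=1\boxplus1$.

As in \cite{Ve,MV,HMN}, we express the central value through a period
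$\ip{\vphi_2\vphi_3,\vphi_1}$, amplify, and remove $\vphi_1$ by Cauchy--Schwarz.
It then has to be shown, roughly, that $|\vphi_2|^2$ and $|\vphi_3|^2$ are
uncorrelated. In \cite{HMN} this is done with a (regularized) spectral expansion,
a second use of the triple product formula, the convexity bound, and upper bounds
for further local integrals.

We use instead a family of test vectors
\[
\vphi_1^{k},\qquad tk_2\vphi_2,\qquad k_3\vphi_3 .
\]
Here $k_2,k_3$ run over a maximal compact subgroup, $k=(k_2,k_3)$, and $t$ is a
diagonal matrix of size $P^{1/2}$. The first vector may depend on $k$, since
Cauchy--Schwarz discards it. After averaging over $k$, the correlation becomes a
matrix coefficient $\ip{t\mu_2,\mu_3}$ of two functions \emph{of level one}. It
decays in $t$ because of the bounds towards the Ramanujan conjecture. The global
argument is then essentially that of Venkatesh \cite{Ve} for fixed
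$\pi_2,\pi_3$, and the four ingredients just listed are not needed. An Eisenstein
series is simply cut off at a suitable height.

\subsection{Main local ingredient}
We must show that the local integrals are large on average over $k$. This comes
down to a single Rankin--Selberg integral, that of two newvectors translated by
half the conductor of the pair. The choice of this translate is due to
\cite{HMN}, where the integral is estimated through explicit Whittaker functions
and a case-by-case study of correlations of Gauss sums.

We observe that the integrals attached to consecutive translates satisfy a first
order recurrence. The local functional equation turns it into a second one, and
subtracting the two gives a closed formula (Proposition \ref{prop:formula}).

The idea of combining a support property of newvectors with the
$\GL_2\times\GL_2$ functional equation comes from Nelson, Pitale and Saha
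\cite[\S2]{NPS}, who treated $\pi_1=\pi_2$. Nelson \cite{Ne} used the functional
equation to prove general upper bounds for local triple products; what we need
here is a lower bound. For supercuspidal pairs with nontrivial L-factor, a
formula like Corollary \ref{cor:formula}(1) was obtained for other vectors in
\cite{KM}.

\subsection{The structure of the paper}
Section \ref{sec:not} fixes notation and states standard results. Section
\ref{sec:global} deduces Theorem \ref{thm:main} from a local statement, Theorem
\ref{thm:local}. Section \ref{sec:prep} contains three local lemmas, Section
\ref{sec:pair} evaluates the Rankin--Selberg integral, and Section
\ref{sec:local} proves Theorem \ref{thm:local}. No result of \cite{HMN} is used.

\section{Notations}\label{sec:not}

We write
\[
a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad
n(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad
n'(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix}.
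\]
Let $G$ be the projective unit group of a quaternion algebra $\mathrm B$ over $F$
that is split at all finite places. There are finitely many such algebras. Let
$K=\prod_vK_v$ be the standard maximal compact subgroup of $G(\A)$. Compact
groups and $[G]=G(F)\backslash G(\A)$ carry probability measures, and $G(\A)$
acts on functions by right translation.

At a finite place we use $\oo_v,\pp_v,\varpi_v,q_v$ in the usual sense, and
$\oo_v$, $\oo_v^\times$ and $K_v$ have volume one. The principal congruence
subgroup modulo $\pp_v^j$ is $K_v(j)$. The \emph{level} of a vector is the least
$q_v^j$ such that $K_v(j)$ fixes it. For $t\in G(\A_f)$ with
$t_v\in K_va(\varpi_v^{j_v})K_v$ and $j_v\ge0$, put $\|t\|=\prod_vq_v^{j_v}$.

Let $H\ge1$ be a right $K$-invariant height function on $[G]$, equal to $1$ if
$\mathrm B$ is a division algebra. If $\mathrm B$ is split, $[G]$ is covered by a
Siegel set $\{n(z)a(y)k:|y|\gg1\}$ on which $H\asymp|y|$. By reduction theory,
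$\mathrm{vol}\{H>Y\}\ll1/Y$. Moreover, for a fixed compact $\Omega\subset G(\A)$,
we have $H\asymp H(g)$ on $g\Omega$, and the fibres of $g\Omega\to[G]$ have
$O(H(g))$ elements.

\subsection{Automorphic representations}
All representations have trivial central character, so they are self-dual. Local
representations of $\PGL_2(F_v)$ are assumed irreducible, generic and unitary,
and either tempered or complementary series of exponent at most $1/8$. Components
of cuspidal representations have exponent at most $7/64<1/8$ \cite{KS,BB}.

Together with the Jacquet--Langlands correspondence and the formula for spherical
functions, the exponent $7/64$ gives the usual decay of matrix coefficients. If
$u\in G(\A_f)$, and $h,h'\in L^2([G])$ are $K_v$-invariant wherever $u_v\ne1$,
then
\begin{equation}\label{eq:gap}
\ip{uh,h'}\ll\|u\|^{-3/8}\|h\|\,\|h'\|+\sum_\omega|\ip{h,\omega}\ip{\omega,h'}|.
\end{equation}
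Here $\omega$ runs over the automorphic characters of $G(\A)$, that is, the Hecke
characters of order at most $2$ composed with the reduced norm.

\subsection{L-functions and local integrals}
Global L-functions do not include archimedean factors. For cuspidal $\pi$ we use
the upper bounds \cite{Mo,Li}
\begin{equation}\label{eq:edge}
L(\pi,\Ad,1),\quad L(\pi\times\tilde\pi,1+\eps)\ \ll_\eps\ C(\pi)^\eps .
\end{equation}

For smooth vectors $x_i\in\pi_{i,v}$ define the absolutely convergent integral
\[
I_v(x_1,x_2,x_3)=\int_{G(F_v)}\overline{\ip{gx_1,x_1}}\,\ip{gx_2,x_2}\ip{gx_3,x_3}\,dg .
\]
At a split place we identify a vector $x$ with its Kirillov function
$x(y)=W_x(a(y))$, normalized so that $\|x\|^2=\int|x(y)|^2d^\times y$. For
unitary $\chi$, let $\mathcal I(\chi,s)$ be the space of smooth $f$ with
$f(n(z)a(y)g)=\chi(y)|y|^sf(g)$. The invariant Rankin--Selberg form
\[
\Psi(x_1,x_2,f)=\int_{K_v}\int_{F_v^\times}
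\overline{(kx_1)(y)}\,(kx_2)(y)\,f(a(y)k)\,\frac{d^\times y}{|y|}\,dk
\]
converges absolutely for $\Re s>1/4$. Let $|\Re s-1/2|\le1/8$,
$f\in\mathcal I(\chi,s)$ and $f'\in\mathcal I(\chi^{-1},1-s)$, and write
$(f,f')=\int_{K_v}ff'$. Then
\begin{equation}\label{eq:MV}
\int_{G(F_v)}\overline{\ip{gx_1,x_1}}\,\ip{gx_2,x_2}\,(gf,f')\,dg
=c_v\,\Psi(x_1,x_2,f)\,\overline{\Psi(x_1,x_2,\overline{f'})},
\end{equation}
where $c_v\asymp1$ depends only on the measures. This is
\cite[Lemma 3.4.2]{MV}. It passes from tempered representations to the present
range by analytic continuation in the inducing parameters; see also
\cite[Proposition 5.1]{Hs}.

\subsection{Convention for inequalities}
We fix a small $\eps>0$. Implied constants may depend on $\eps$, $F$ and the
bound for the archimedean conductors, but never on a place $v$. We write
$X\preceq Y$ for $X\ll Q^{O(\eps)}Y$, with an absolute constant in the exponent,
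and $X\approx Y$ for $X\preceq Y\preceq X$. A quadratic character is allowed to
be trivial.

\section{Bounds for global periods}\label{sec:global}

\subsection{Removing quadratic twists}\label{sec:twist}
Call a representation at a finite place \emph{reduced} if it is unramified or has
no unramified quadratic twist. For quadratic $\eta_2,\eta_3$, the substitution
\begin{equation}\label{eq:twist}
(\pi_1,\pi_2,\pi_3)\mapsto(\pi_1\otimes\eta_2\eta_3,\ \pi_2\otimes\eta_2,\ \pi_3\otimes\eta_3)
\end{equation}
preserves the triple product L-function, as well as $Q_v$, $P_v$ and $I_v$.

Fix a finite set $S_0$ of finite places which generates the class group and
contains the divisors of $2\,\mathrm{disc}(F)$. For $i=2,3$, the product of the
primes outside $S_0$ at which $\pi_i$ is not reduced has a generator $b_i$ in the
ring of $S_0$-integers. Apply \eqref{eq:twist} with $\eta_i$ attached to
$F(\sqrt{b_i})$. At an odd place the two ramified quadratic characters agree on
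units, so we now have, for every finite $v\notin S_0$:
\begin{equation}\label{eq:reduced}
\text{one of $\pi_{2,v},\pi_{3,v}$ is unramified and the other is reduced.}
\end{equation}
For $v\in S_0$, \eqref{eq:reduced} holds after a local substitution
\eqref{eq:twist}.

Let $S$ consist of $S_0$ and the finite places where some $\pi_i$ ramifies. Let
$v\in S\setminus S_0$, with $\pi_{3,v}$ unramified, say. Then
$Q_v=C_v(\pi_1\times\pi_2)^2>1$. This is clear if $\pi_{2,v}$ is unramified, and
follows from Lemma \ref{lem:cond} below otherwise. By the divisor bound and the
same lemma,
\begin{equation}\label{eq:S}
|S|\ll\log(2Q),\qquad O(1)^{|S|}\preceq1,\qquad C(\pi_i)\ll Q^2 .
\end{equation}
In particular, Euler factors at $S$ will not affect our estimates.

\subsection{The triple product formula}
We may assume that the central value is nonzero. If $\pi_3$ is cuspidal, then by
Harris and Kudla \cite{HK} there is a quaternion algebra $\mathrm B$ to which the
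$\pi_i$ transfer and on which their trilinear period is not identically zero. It
is split at each finite place, because one of the $\pi_{i,v}$ is a principal
series. We keep the name $\pi_i$ for the transfers. If
$\pi_3=\chi\boxplus\chi^{-1}$, we take $\mathrm B$ split.

To $x\in\bigotimes_{v\in S\cup\infty}\pi_{i,v}$ we attach an automorphic form
$\vphi_x\in\pi_i$, spherical outside $S$, normalized as follows.
\begin{itemize}
\item[-] If $\mathrm B$ is a division algebra, then
$\|\vphi_x\|^2=L(\pi_i,\Ad,1)\|x\|^2$.
\item[-] If $\mathrm B$ is split, then $\vphi_x$ has Whittaker function
$W_x\prod_{v\notin S\cup\infty}W_v^\circ$, with $W_v^\circ$ spherical and
$W_v^\circ(1)=1$.
\end{itemize}
In the split cuspidal case, Rankin--Selberg theory gives
$\|\vphi_x\|^2\approx L(\pi_i,\Ad,1)\|x\|^2$. In the Eisenstein case, $\vphi_x$
is the value at $s=1/2$ of $L^S(\chi^2,2s)\Eis(f_s)$, where $f_s$ is a flat
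section with $\|f_s\|_{L^2(K)}\approx\|x\|$. For factorizable vectors we then
have
\begin{equation}\label{eq:Ichino}
|\ip{\vphi_{x_2}\vphi_{x_3},\vphi_{x_1}}|^2\approx
|L(\pi_1\times\pi_2\times\pi_3,1/2)|\prod_{v\in S\cup\infty}|I_v(x_{1,v},x_{2,v},x_{3,v})|.
\end{equation}
For cuspidal $\pi_3$ this is Ichino's formula \cite{Ic}. For Eisenstein $\pi_3$
it follows from unfolding and \eqref{eq:MV}; see \cite[\S4.4]{MV}.

\subsection{Test vectors}
The following result is proved in Section \ref{sec:local}.

\begin{theo}\label{thm:local}
Let $v\in S$. There exist $t\in G(F_v)$, unit vectors $x_2\in\pi_{2,v}$ and
$x_3\in\pi_{3,v}$, and vectors $x_1^k\in\pi_{1,v}$ of norm at most $1$, locally
constant in $k=(k_2,k_3)\in K_v^2$, such that:
\begin{enumerate}
\item[(0)] $x_1^k$ has level $\ll Q_v^2$, and $x_i$ has level
$\ll C_v(\pi_i\times\tilde\pi_i)^{1/2}$ for $i=2,3$;
\item[(1)] $\int_{K_v^2}|I_v(x_1^k,tk_2x_2,k_3x_3)|\,dk\gg Q_v^{-1/4}$;
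\item[(2)] $\|t\|\asymp P_v^{1/2}$.
\end{enumerate}
\end{theo}

Note that (2) forces $P_v\gg1$, so all the levels in (0) are $\ll Q_v^2$. At
infinity a compactness argument is enough.

\begin{lem}\label{lem:arch}
For $v\mid\infty$ there are unit vectors $x_i\in\pi_{i,v}$, with $K_v$-types in a
fixed finite set, such that $|I_v(x_1,x_2,x_3)|\gg1$.
\end{lem}

\begin{proof}
Only finitely many triples of discrete series occur. For these, $I_v$ is not
identically zero, by Ichino's formula and the choice of $\mathrm B$.

Every other triple contains a principal series, say $\pi_{3,v}$, and $v$ is
split. These triples lie in finitely many compact families, parametrized by the
inducing characters. For any member of such a family, the right side of
\eqref{eq:MV} is nonzero when $x_1,x_2$ are bump functions near $y=1$ and $f,f'$
are concentrated near the identity coset. By polarization and density, $I_v$ is
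nonzero on some $K_v$-finite triple of vectors. Keep these vectors fixed in the
compact picture. Their norms are continuous in the parameters, and so is $I_v$,
by dominated convergence. A finite covering finishes the proof.
\end{proof}

Since their Casimir eigenvalues and $K_v$-types are bounded, these vectors
satisfy $\|Dx_i\|\ll_D1$ for each $D$ in the enveloping algebra at infinity.

Taking products over $S\cup\infty$, we obtain $t\in\prod_{v\in S}G(F_v)$ and
automorphic forms $\vphi_1^k,\vphi_2,\vphi_3$. Now $k=(k_2,k_3)\in K_S^2$, where
$K_S=\prod_{v\in S}K_v$. Write $\E$ for the average over $k$. By \eqref{eq:S} and
\eqref{eq:Ichino},
\begin{equation}\label{eq:lower}
Q^{-1/4}|L(\pi_1\times\pi_2\times\pi_3,1/2)|\preceq
\E\,|\ip{tk_2\vphi_2\cdot k_3\vphi_3,\vphi_1^k}|^2,
\qquad\|t\|\approx P^{1/2}.
\end{equation}

\subsection{Mass in the cusp}

\begin{lem}\label{lem:cusp}
Let $\vphi$ be one of $\vphi_1^k,\vphi_2,\vphi_3$, and fix $D$ in the enveloping
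algebra at infinity. Then $\int_{[G]}|D\vphi|^2H^\alpha\preceq1$, where
$\alpha=1$ if $\vphi$ is cuspidal and $\alpha=-\eps$ if $\vphi$ is Eisenstein.
\end{lem}

\begin{proof}
For a division algebra this follows from \eqref{eq:edge}. Otherwise we integrate
over the Siegel set. Let $W$ be the Whittaker function of $D\vphi$. By Parseval's
identity, the nonconstant Fourier coefficients contribute
\[
\ll\int_K\int_{\A^\times}|W(a(y)k)|^2|y|^\eps\,d^\times y\,dk .
\]
This integral factors. The places outside $S\cup\infty$ give at most
$L^S(\pi_i\times\tilde\pi_i,1+\eps)\preceq1$. At $v\in S$, the $K_v$-translates
of our vector have level $\ll Q_v^2$, so they are supported in $|y|\ll Q_v^2$,
and the factor is $\ll Q_v^{2\eps}$. At infinity the factor is bounded, because
the Lie algebra of $n(F_v)$ acts on Kirillov functions through multiplication by
the real coordinates of $y$.

It remains to treat the constant term when $\pi_3=\chi\boxplus\chi^{-1}$. It
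suffices to show that its mean square on $a(y)K$ is $\preceq|y|^{1+\eps/2}$ for
$|y|\gg1$. If $\chi^2$ ramifies at some finite place, this holds because
$L^S(\chi^2,1)\preceq1$ and the global intertwining operator is unitary.

Suppose that $\chi^2$ is unramified at all finite places. Then $\chi$ is
unramified outside $S_0$ by \eqref{eq:reduced}, so it has bounded conductor, and
$\vphi_3$ has bounded level by Theorem \ref{thm:local}(0). Up to a scalar of size
$\approx1$, the form $D\vphi_3$ is thus the value at $s=1/2$ of a series
$L(\chi^2,2s)\Eis(f_s)$ from a fixed compact family. These series are holomorphic
near $\Re s=1/2$. Cauchy's formula, on a small circle that avoids the possible
pole of $L(\chi^2,2s)$, bounds their constant terms by $O(|y|^{1/2+\eps/4})$.
\end{proof}

\begin{cor}\label{cor:mu}
The functions $\mu_i=\int_{K_S}|k_i\vphi_i|^2\,dk_i$ satisfy $\mu_2\preceq1$ and
$\mu_3\preceq H^{1+\eps}$ pointwise.
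\end{cor}

\begin{proof}
The function $\mu_i$ is $K_v$-invariant at every finite place. Apply the Sobolev
inequality on a fixed neighbourhood of the identity in $G(F_\infty)$, and use the
bound for the fibres of $g\Omega\to[G]$. This gives
\[
\mu_i(g)H(g)^{\alpha-1}\ll\sum_D\int_{[G]}|D\mu_i|\,H^\alpha
\ll\sum_{D'}\int_{[G]}|D'\vphi_i|^2H^\alpha ,
\]
where $D,D'$ run over fixed finite sets. The second step uses the Leibniz rule
and the $K_S$-invariance of $H$. Now apply Lemma \ref{lem:cusp}.
\end{proof}

\subsection{The amplification method}

\begin{prop}\label{prop:global}
We have $\E\,|\ip{tk_2\vphi_2\cdot k_3\vphi_3,\vphi_1^k}|^2\preceq\|t\|^{-1/16}$.
\end{prop}

\begin{proof}
Let $Y$ be a large constant multiple of $Q^\eps\|t\|^{1/8}$. We shall prove the
bound $\preceq Y^{-1/2}$.

\emph{Step 1: truncation.} Put $\vphi_3^\flat=\vphi_31_{H\le Y}$. By
Cauchy--Schwarz, Lemma \ref{lem:cusp} and Corollary \ref{cor:mu}, the
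contribution of $\vphi_3-\vphi_3^\flat$ is at most
\[
\sup_k\int_{[G]}|\vphi_1^k|^2H\ \cdot\int_{H>Y}(t\mu_2)\,\mu_3\,H^{-1}
\preceq\int_{H>Y}H^\eps\preceq Y^{-1}.
\]
So it suffices to bound $\E|\ip{\Phi_k,\vphi_1^k}|^2$, where
$\Phi_k=tk_2\vphi_2\cdot k_3\vphi_3^\flat$. The same two results give
\begin{equation}\label{eq:trunc}
\|\vphi_3^\flat\|\preceq1,\qquad\|\mu_31_{H\le Y}\|\preceq Y^{1/2},\qquad
\sum_\omega|\ip{\vphi_3^\flat,\omega}|^2\preceq Y^{-1}.
\end{equation}
For the last bound, note that only the $O(2^{|S|})$ characters unramified outside
$S$ contribute. Each is orthogonal to $\vphi_3$, having different Hecke
eigenvalues. Hence
$|\ip{\vphi_3^\flat,\omega}|^2\le\int|\vphi_3|^2H^{-\eps}\cdot\int_{H>Y}H^\eps\preceq Y^{-1}$.

\emph{Step 2: averaging over $k$.} Let $u\in G(\A_f)$ be diagonal and trivial at
$S$. It commutes with $t,k_2,k_3$, so
\[
\E\ip{u\Phi_k,\Phi_k}=\ip{th_2,\overline{h_3}},
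\]
where
\[
h_2=\int_{K_S}k_2\bigl(u\vphi_2\cdot\overline{\vphi_2}\bigr)\,dk_2,\qquad
h_3=\int_{K_S}k_3\bigl(u\vphi_3^\flat\cdot\overline{\vphi_3^\flat}\bigr)\,dk_3 .
\]
Both functions are $K_S$-invariant, so \eqref{eq:gap} applies to $t$. By
Cauchy--Schwarz, $|h_2|^2\le\mu_2\cdot u\mu_2$, and hence
$\|h_2\|\le\|\mu_2\|\preceq1$. In the same way
$\|h_3\|\le\|\mu_31_{H\le Y}\|\preceq Y^{1/2}$.

The $h_i$ are invariant under $a(\oo_v^\times)$ at all finite places. So only the
$O(1)$ characters $\omega$ that are unramified at all finite places can pair
nontrivially with them. For these we apply \eqref{eq:gap} to $u$ and use
\eqref{eq:trunc}:
\[
\ip{h_2,\omega}=\ip{u\vphi_2,\omega\vphi_2}\preceq\|u\|^{-3/8},\qquad
\ip{h_3,\omega}=\ip{u\vphi_3^\flat,\omega\vphi_3^\flat}\preceq\|u\|^{-3/8}+Y^{-1}.
\]
Since $\|t\|^{-3/8}\preceq Y^{-3}$, we obtain
\[
\E\ip{u\Phi_k,\Phi_k}\preceq\|u\|^{-3/4}+\|u\|^{-3/8}Y^{-1}+Y^{-5/2}.
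\]
In particular,
\begin{equation}\label{eq:corr}
\|u\|^{1/2}\,\E\ip{u\Phi_k,\Phi_k}\preceq\|u\|^{-1/4}+Y^{-1/2}
\qquad\text{if }\|u\|\ll Y^4 .
\end{equation}

\emph{Step 3: amplification.} For an ideal $\fn$ prime to $S$, let $T_\fn$ be the
self-adjoint Hecke operator, normalized by $\Nm\fn^{-1/2}$. Decomposing it into
double cosets gives
\[
\ip{T_\fn\Phi_k,\Phi_k}=\Nm\fn^{-1/2}\sum_{\mathfrak d^2\fm=\fn}
\Nm\fm\prod_{\pp\mid\fm}(1+\Nm\pp^{-1})\ \ip{u_\fm\Phi_k,\Phi_k},
\]
with $u_\fm$ diagonal and $\|u_\fm\|=\Nm\fm$. By \eqref{eq:corr},
\begin{equation}\label{eq:Hecke}
\E\ip{T_\fn\Phi_k,\Phi_k}\preceq\Nm\fn^{-1/4}+Y^{-1/2}
\qquad\text{if }\Nm\fn\ll Y^4 .
\end{equation}

Let $\lambda(\fn)$ be the Hecke eigenvalues of $\pi_1$, which are real. We use
the standard amplifier based on $\lambda(\pp)^2-\lambda(\pp^2)=1$ (cf.\
\cite{DFI}). By \eqref{eq:S} there are $R\approx Y$ primes $\pp\notin S$ with
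$Y\le\Nm\pp\le2Y$. For each of them choose $\fl\in\{\pp,\pp^2\}$ with
$|\lambda(\fl)|\ge1/2$, and put
$\mathcal A=R^{-1}\sum_\fl\lambda(\fl)^{-1}T_\fl$. Then
$\mathcal A\vphi_1^k=\vphi_1^k$ for every $k$, so
\[
\E|\ip{\Phi_k,\vphi_1^k}|^2=\E|\ip{\mathcal A\Phi_k,\vphi_1^k}|^2
\preceq\E\|\mathcal A\Phi_k\|^2
\ll R^{-2}\sum_{\fl,\fl'}|\E\ip{T_\fl T_{\fl'}\Phi_k,\Phi_k}| .
\]
If $\fl\ne\fl'$, then $T_\fl T_{\fl'}=T_{\fl\fl'}$, and the term is
$\preceq Y^{-1/2}$ by \eqref{eq:Hecke}. If $\fl=\fl'$, then $T_\fl^2$ is a sum of
at most three operators $T_\fn$, and the term is $\preceq1$. The total is
$\preceq Y^{-1/2}+R^{-1}\preceq Y^{-1/2}$.
\end{proof}

Theorem \ref{thm:main} follows from \eqref{eq:lower} and Proposition
\ref{prop:global}. It remains to prove the two local results used above, Lemma
\ref{lem:cond} and Theorem \ref{thm:local}.

\section{Local preparations}\label{sec:prep}

From now on we work at one finite place and drop it from the notation, so that
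$F$ is a local field and $K=\PGL_2(\oo)$. We write $c(\cdot)$ for conductor
exponents. Theorem \ref{thm:local} does not involve an additive character, so we
may use an unramified one, $\psi$.

\subsection{The Kirillov model}
The Kirillov model of every $\pi$ contains $C_c^\infty(F^\times)$, and
\[
(n(z)a(w)x)(y)=\psi(zy)\,x(wy).
\]
Thus averaging over $n(\pp^m)$ restricts a function to $|y|\le q^m$. Let $e_m$
denote restriction to $|y|=q^m$, and put
\[
\xi=1_{\oo^\times},\qquad\xi_m=a(\varpi^m)\xi=1_{|y|=q^m},\qquad
d(\pi)=\max\bigl(1,\lceil c(\pi)/2\rceil\bigr).
\]
A compactly supported function such as $\xi_m$ or $e_mx$ can be regarded as a
vector in any representation.

By newvector theory \cite{Ca}, $\xi\in\pi$ is fixed by $K_0(\pp^{2d(\pi)})$.
Indeed, if $c(\pi)\ge2$, then $\xi$ is the newvector. If $c(\pi)<2$, then
$L(\pi,s)^{-1}$ has degree $2-c(\pi)$ in $q^{-s}$, so $\xi$ is a combination of
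the translates of the newvector by $a(\varpi^{-j})$, $0\le j\le2-c(\pi)$. It
follows that
\begin{equation}\label{eq:level}
\xi_m\in\pi\text{ is fixed by }K\bigl(\max(m,2d(\pi)-m)\bigr).
\end{equation}

The next lemma is a form of the support condition in \cite[\S2]{NPS}.

\begin{lem}\label{lem:support}
For $z\in\pp^{d(\pi)+1}$, the vector $n'(z)\xi\in\pi$ is supported on
$\oo^\times$.
\end{lem}

\begin{proof}
For $w\in\pp^{-1}$ we have
\[
n(-w)n'(-z)n(w)n'(z)=
\begin{pmatrix}1+wz+w^2z^2&w^2z\\-wz^2&1-wz\end{pmatrix}\in K_0(\pp^{2d(\pi)}).
\]
Hence $n(w)n'(z)\xi=n'(z)n(w)\xi$. Like $\xi$, the vector $n'(z)\xi$ is therefore
fixed by $n(\oo)$ and has average zero over $n(\pp^{-1})$.
\end{proof}

\begin{lem}\label{lem:Schur}
Let $\Psi$ be a $K$-invariant sesquilinear form on $\pi_1\times\pi_2$. If
$m\ge1$ and $x\in\pi_2$ is fixed by $K(m)$, then
\[
\Psi(e_mx,x)=\|e_mx\|^2\,\Psi(\xi_m,\xi_m).
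\]
Moreover, $e_mx$ is a linear combination of $n(\oo)$-translates of $\xi_m$.
\end{lem}

\begin{proof}
The function $x$ is supported in $|y|\le q^m$ and is invariant under $1+\pp^m$.
So $x-e_mx$ is fixed by $n(\pp^{m-1})$, and $e_mx$ is a combination of the
functions $1_{y+\oo}$ with $|y|=q^m$, whose sum is $\xi_m$. These functions are
eigenvectors of $n(\oo)$, with distinct characters that are nontrivial on
$n(\pp^{m-1})$. This proves the last assertion. It also shows that they are
$\Psi$-orthogonal to one another and to $x-e_mx$. Finally,
$\Psi(1_{y+\oo},1_{y+\oo})$ is independent of $y$, because $a(\oo^\times)$
permutes these functions transitively.
\end{proof}

\subsection{Conductors}

\begin{lem}\label{lem:cond}
We have $c(\pi)\le c(\pi\times\pi')+O_F(1)$. For odd $q$ the last term may be
replaced by $2$, and by $0$ if moreover $\pi$ is reduced.
\end{lem}

\begin{proof}
Let $\sigma,\sigma':W_F\times\SL_2(\mathbb C)\to\SL_2(\mathbb C)$ be the
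Langlands parameters. The correspondence preserves conductors of pairs
\cite{He}, and the conductor of a parameter $\tau$ is
\[
c(\tau)=\int_{-1}^\infty\operatorname{codim}\tau^{\Gamma_u}\,du .
\]
Here $\Gamma_u$ is the upper ramification group for $u>0$. For $u\le0$ it is the
product of the inertia group and the upper unipotent subgroup of
$\SL_2(\mathbb C)$.

Let $g,g'\in\SL_2(\mathbb C)$ with $g\ne\pm1$. A fixed vector of $g\otimes g'$ is
a linear map intertwining $g$ with $g'$, and it is determined by its value on a
cyclic vector of $g$. So the fixed space has codimension at least $2$. Comparing
the integrands for $\sigma$ and $\sigma\otimes\sigma'$, we get
\[
c(\pi)-c(\pi\times\pi')\le2\operatorname{meas}(U),\qquad
U=\{u>-1:\sigma(\Gamma_u)=\{\pm1\}\}.
\]
If $q$ is odd, wild inertia has no quotient of order $2$, so $U\subset(-1,0]$.
If in addition $U$ is nonempty, then $\pi$ is a ramified quadratic twist of an
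unramified representation, and so is not reduced.

For general $q$, the group $\sigma(W_F)$ is diagonalizable or finite, and a
finite subgroup of $\SL_2(\mathbb C)$ has a cyclic subgroup of index at most
$12$. Hence $\sigma|_{W_E}=\nu\oplus\nu^{-1}$ for one of the finitely many
extensions $E/F$ of degree at most $12$. For $u$ beyond a constant, $\Gamma_u$ is
a ramification group of $E$. Class field theory maps it onto $1+\pp_E^j$, where
$j=e(E/F)u+O_F(1)$. For $j>v_E(2)$, every element of $1+\pp_E^{j+v_E(2)}$ is the
square of an element of $1+\pp_E^j$. So if $\nu$ takes values $\pm1$ on the
latter group, it is trivial on the former. Thus $U$ has measure $O_F(1)$.
\end{proof}

\section{Partial pairings of Whittaker functions}\label{sec:pair}

Fix $\pi_1,\pi_2$, and put
\[
c=c(\pi_1\times\pi_2),\qquad d=d(\pi_2),\qquad Z=q^{1/2-s},\qquad\kappa=\frac q{q+1}.
\]
By our bound on the exponents, we can write
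\[
L(\pi_1\times\pi_2,s)=\prod_{i=1}^{\rho}(1-\beta_iZ)^{-1},\qquad
\rho\le4,\quad0<|\beta_i|\le q^{-1/4}.
\]
Set $\beta_i=0$ for $i>\rho$. Let $\Psi_s(x_1,x_2)=\Psi(x_1,x_2,f_s^\circ)$,
where $f_s^\circ\in\mathcal I(1,s)$ equals $1$ on $K$. This sesquilinear form is
$K$-invariant. The local functional equation \cite{Ja,JPSS}, for the self-dual
Schwartz function $1_{\oo^2}$, states that
\begin{equation}\label{eq:FE}
\frac{\Psi_{1-s}}{1-q^{2s-2}}=\gamma(s)\,\frac{\Psi_s}{1-q^{-2s}},\qquad
\gamma(s)=\epsilon_0Z^c\prod_{i=1}^\rho\frac{1-\beta_iZ}{1-\beta_i/Z},
\end{equation}
where $\epsilon_0\ne0$ is the root number. We shall compute the normalized
integrals
\begin{equation}\label{eq:Lambda}
\Lambda_m(s)=\frac{q^{m(1-s)}}{\kappa\,(1-q^{-2s})}\,\Psi_s(\xi_m,\xi_m).
\end{equation}
If $m\ge d$, then by \eqref{eq:level} all $K$-translates of $\xi_m\in\pi_2$ are
supported in $|y|\le q^m$. In that case $\Lambda_m$ is a power series in $Z$,
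convergent for $|Z|<q^{1/4}$, with constant term
\begin{equation}\label{eq:const}
\Lambda_m|_{Z=0}=\kappa^{-1}\int_K\ip{e_m\pi_2(k)\xi_m,\ e_m\pi_1(k)\xi_m}\,dk .
\end{equation}

\begin{prop}\label{prop:formula}
The integer $c$ is even. For $m\ge\max(d,c/2-1)$ we have $\rho\le2m+2-c$ and
\[
\Lambda_{m+1}-Z^2\Lambda_m=1,\qquad
(1-Z^2)\Lambda_m=1-\prod_{i=1}^{2m+2-c}\frac{Z-\beta_i}{1-\beta_iZ}.
\]
\end{prop}

\begin{proof}
We work first in the strip $1/4<\Re s<3/4$. Define
\[
J_s(g)=\int_{F^\times}\overline{(\pi_1(g)\xi)(y)}\,(\pi_2(g)\xi)(y)\,|y|^{s-1}d^\times y,
\qquad A_j(s)=\int_\oo J_s(n'(\varpi^jz))\,dz .
\]
The $A_j$ are averaged versions of the partial pairings of \cite[\S5]{HMN}. We
have $J_s\in\mathcal I(1,1-s)$ and
$\Psi_s(\xi_j,\xi_j)=\int_KJ_s(ka(\varpi^j))\,dk$. Any $J\in\mathcal I(1,1-s)$
satisfies the standard formula
\[
\int_KJ(k)\,dk=\kappa\int_FJ(n'(z))\max(1,|z|)^{-2s}\,dz .
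\]
Since $n'(z)a(\varpi^j)=a(\varpi^j)n'(\varpi^jz)$, this gives
\begin{align*}
(1-q^{-2s})\Lambda_j&=\int_FJ_s(n'(\varpi^jz))\max(1,|z|)^{-2s}\,dz,\\
(1-q^{-2s})Z^2\Lambda_{j-1}&=\int_FJ_s(n'(\varpi^jz))\max(q,|z|)^{-2s}\,dz .
\end{align*}
The second line is the first for $j-1$, after substituting $\varpi z$ for $z$.
The two weights agree outside $\oo$, so
\begin{equation}\label{eq:rec1}
\Lambda_j(s)-Z^2\Lambda_{j-1}(s)=A_j(s).
\end{equation}
By \eqref{eq:FE} we have $\Lambda_j(s)=\Theta_j\Lambda_j(1-s)$, where
\[
\Theta_j=\frac{Z^{2j}}{\gamma(s)}
=\epsilon_0^{-1}Z^{2j-c-\rho}\prod_{i=1}^\rho\frac{Z-\beta_i}{1-\beta_iZ}.
\]
Hence \eqref{eq:rec1} at $1-s$ becomes
\begin{equation}\label{eq:rec2}
\Lambda_j(s)-\Lambda_{j-1}(s)=\Theta_jA_j(1-s).
\end{equation}
Computing $\Lambda_{j+1}-(1+Z^2)\Lambda_j+Z^2\Lambda_{j-1}$ from each of the two
recurrences, we find
\begin{equation}\label{eq:diff}
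A_{j+1}(s)-A_j(s)=\Theta_{j+1}\bigl(A_{j+1}(1-s)-A_j(1-s)\bigr).
\end{equation}

Let $j\ge m+1$. By Lemma \ref{lem:support} for $\pi_2$, both $A_j$ and $A_{j+1}$
are independent of $s$. On the other hand $\Theta_{j+1}$ is not constant, since
its winding number on $|Z|=1$ is $2j+2-c>0$. So \eqref{eq:diff} forces
$A_{j+1}=A_j$. For large $j$ we have $A_j=J_s(1)=1$. Therefore $A_{m+1}=1$.

Now take $j=m+1$. Then \eqref{eq:rec1} is the first formula of the proposition,
and subtracting \eqref{eq:rec2} from it gives
\[
(1-Z^2)\Lambda_m=1-\Theta_{m+1}.
\]
The left side is holomorphic for $|Z|<q^{1/4}$. Evaluation at $Z=1$ gives
$\epsilon_0=1$, evaluation at $Z=-1$ shows that $c$ is even, and regularity at
$Z=0$ gives $2m+2-c\ge\rho$. The second formula follows.
\end{proof}

\begin{cor}\label{cor:formula}\leavevmode
\begin{enumerate}
\item If $c\ge2d$, then
$\Lambda_{c/2}(s)=(1-\beta_1\beta_2)\,L(\pi_1\times\pi_2,s)$.
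\item We have $c(\pi_2\times\pi_2)\le2d$ and
$\int_K\|e_d\pi_2(k)\xi_d\|^2\,dk\ge\kappa(1-q^{-1/2})$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take $m=c/2$ and use
\[
(1-\beta_1Z)(1-\beta_2Z)-(Z-\beta_1)(Z-\beta_2)=(1-\beta_1\beta_2)(1-Z^2).
\]
For (2), take $\pi_1=\pi_2$. If $c\ge2d+2$, then the choice $m=c/2-1$ gives
$\Lambda_m=0$, which contradicts $\Psi_1(\xi_m,\xi_m)=\|\xi_m\|^2=1$. So
$c\le2d$. For $m=d$ the product in Proposition \ref{prop:formula} has at least
two factors. Put $Z=0$ and use \eqref{eq:const}.
\end{proof}

\section{Bounds for local period integrals}\label{sec:local}

\subsection{Set up}
We return to the situation of Theorem \ref{thm:local}. If $v\in S_0$, we first
make a local substitution \eqref{eq:twist} to arrange \eqref{eq:reduced}. This
changes levels by bounded factors.

We may also suppose that $\pi_3$ is unramified and $\pi_2$ is reduced. In the
opposite case we interchange the two indices in the construction below, and then
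use
\[
I(x_1,k_2x_2,tk_3x_3)=I(t^{-1}x_1,t^{-1}k_2x_2,k_3x_3),\qquad\|t^{-1}\|=\|t\|.
\]
This multiplies the level of $x_1$ by at most $\|t\|\ll Q_v$. So it is enough to
construct $x_1^k$ of level $\ll Q_v$.

With the notation of Section \ref{sec:pair},
\[
Q_v=q^{2c},\qquad P_v=q^{c-c(\pi_2\times\pi_2)}.
\]
Write $\pi_3\cong\mathcal I(1,s)$ with $|\Re s-1/2|\le1/8$, and put
$s'=1-\bar s$. Let $x_3$ be a spherical unit vector. Its matrix coefficient is
$(gf_s^\circ,f_{1-s}^\circ)$, so \eqref{eq:MV} gives
\begin{equation}\label{eq:IPsi}
|I(x_1,x_2,x_3)|\asymp|\Psi_s(x_1,x_2)\,\Psi_{s'}(x_1,x_2)| .
\end{equation}

\subsection{Lower bounds}

\begin{lem}\label{lem:lower}
There is an integer $m\ge d$ with $q^m\asymp Q_v^{1/4}$ and
\[
|\Psi_s(\xi_m,\xi_m)\,\Psi_{s'}(\xi_m,\xi_m)|\gg Q_v^{-1/4}.
\]
\end{lem}

\begin{proof}
Since $\Re(s+s')=1$, by \eqref{eq:Lambda} it suffices to arrange
$|\Lambda_m(s)\Lambda_m(s')|\gg1$. Note that $|\beta_iZ^{\pm1}|\le q^{-1/8}$.

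Let $v\notin S_0$. Then $c$ is even, positive by \S\ref{sec:twist}, and at least
$c(\pi_2)$ by Lemma \ref{lem:cond}. Hence $c\ge2d$, and $m=c/2$ works by
Corollary \ref{cor:formula}(1).

Let $v\in S_0$, so that $q$ is bounded. By Lemma \ref{lem:cond},
$m_0=\max(d,c/2)$ equals $c/2+O(1)$. Since
$\Lambda_{m_0+1}-Z^2\Lambda_{m_0}=1$, we have $|\Lambda_m(s)|\gg1$ for $m=m_0$ or
$m=m_0+1$. As $\pi_3$ is unitary, either $|Z|=1$ or $Z$ is real. In the first
case $s'=s$. In the second,
$\Lambda_m(s')=\Lambda_m(1-s)=\Lambda_m(s)/\Theta_m$, and $|\Theta_m|\asymp1$
because $2m-c=O(1)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
If $\pi_2$ is unramified, let $r=0$ and let $x_2$ be a spherical unit vector.
Otherwise let $r=d$ and $x_2=\xi_d$. In both cases $K(r)$ fixes $x_2$, and we
claim that
\begin{equation}\label{eq:base}
q^{2r}\asymp C_v(\pi_2\times\tilde\pi_2),\qquad
\int_K\|e_r(k_2x_2)\|^2\,dk_2\gg1 .
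\end{equation}
In the unramified case the first statement is trivial. The integral equals
$\|W^\circ\|^{-2}$, and $\|W^\circ\|^2\le\sum_{j\ge0}(j+1)^2q^{-3j/4}\ll1$.

In the ramified case, Corollary \ref{cor:formula}(2) gives the second statement
and the inequality $c(\pi_2\times\pi_2)\le2d$. For $v\notin S_0$ the even integer
$c(\pi_2\times\pi_2)$ is at least $c(\pi_2)\ge1$ by Lemma \ref{lem:cond}, so it
equals $2d$. For $v\in S_0$ the same lemma shows that it is $2d+O(1)$. This
proves \eqref{eq:base}.

Take $m\ge r$ from Lemma \ref{lem:lower}, and set
\[
t=a(\varpi^{m-r}),\qquad x_1^k=e_m(tk_2x_2),
\]
where the Kirillov function $x_1^k$ is regarded as a vector of $\pi_1$. Then
$\|t\|=q^{m-r}\asymp P_v^{1/2}$, which is (2). Also
$\|x_1^k\|=\|e_r(k_2x_2)\|\le1$.

Since $K(r)$ is normal in $K$ and contains $t^{-1}K(m)t$, the vector $tk_2x_2$ is
fixed by $K(m)$. Apply Lemma \ref{lem:Schur} to $\Psi_s$ and to $\Psi_{s'}$.
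Together with \eqref{eq:IPsi} and Lemma \ref{lem:lower}, this gives
\[
|I(x_1^k,tk_2x_2,k_3x_3)|\gg Q_v^{-1/4}\,\|e_r(k_2x_2)\|^4 .
\]
Integrating over $k$, and using Cauchy--Schwarz and \eqref{eq:base}, we obtain
(1).

Finally, $x_3$ has level $1$ and $x_2$ has level at most $q^r$. By the last
assertion of Lemma \ref{lem:Schur} and \eqref{eq:level}, the level of $x_1^k$ is
at most $q^{\max(m,2d(\pi_1))}$. By Lemma \ref{lem:cond} we have
$2d(\pi_1)\le c+2\le2c$ for $v\notin S_0$, and $2d(\pi_1)\le c+O(1)$ for
$v\in S_0$. So this level is $\ll Q_v$, which gives (0). This proves Theorem
\ref{thm:local}, and with it Theorem \ref{thm:main}.\qed

\end{document}
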